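\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\I}{\mathbf{1}}

\title{Sharp thresholds for the power law of second degrees\\ in the Buckley--Osthus model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second degrees in the Buckley--Osthus random graph on $n$ vertices, for any initial attractiveness $a>0$ and any number $m\ge1$ of edges per vertex. Let $k\to\infty$. We prove that the number of vertices with second degree at least $k$ is asymptotic in probability to $Ank^{-a}$, with an explicit constant $A$, if and only if $k=o(n^{1/(1+a)})$. In this range, the number of vertices with second degree exactly $k$ is asymptotic in probability to $aAnk^{-1-a}$ if and only if $k=o(n^{1/(2+a)})$. Concentration was previously known for $m=1$, with the smaller exponents $1/(2+a)$ and $1/(4+a)$ respectively. We also prove the conjecture of Kupavskii, Ostroumova, Shabanov and Tetali on the expectation for $m>1$, and we find the variance of the first count up to logarithmic factors.
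\end{abstract}

\section{Introduction}

Many real networks have power law degree sequences, which classical random graphs do not reproduce. Barab\'asi and Albert \cite{BA} proposed preferential attachment as an explanation; see \cite{BR} for a rigorous version of their model. In the generalization analyzed by Buckley and Osthus \cite{BO}, an additional parameter controls the exponent of the power law.

We recall the construction. Fix $a>0$ and $m\in\mathbb N$, and put $N=mn$. For $t=1,\dots,N$ in turn, we create a \emph{point} $t$ and an \emph{edge} $t$. The tail of this edge is the point $t$. Its head $h(t)\in\{1,\dots,t\}$ is chosen according to
$$
\Prob\bigl(h(t)=s\mid h(1),\dots,h(t-1)\bigr)=\frac{a+\#\{r<t:h(r)=s\}}{Z_t},\qquad Z_t=(a+1)t-1 .
$$
The graph $H_{a,m}^n$ is obtained by merging the points $(v-1)m+1,\dots,vm$ into a \emph{vertex} $v$, for $v=1,\dots,n$. Loops and multiple edges are kept. The case $a=1$ is the Bollob\'as--Riordan model.

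Let $R(d,n)$ be the number of vertices of degree $d$. We shall use the following result.

\begin{Th}[Grechnikov {\cite[Theorem 1]{Gr}}]\label{Gr}
Uniformly in $n$ and $d\ge m$,
$$
\E R(d,n)=c_dn+O(1/d),\qquad c_d=\frac{\B(d-m+ma,a+2)}{\B(ma,a+1)},
$$
where $\B$ is the beta function.
\end{Th}

The second degree of a vertex counts the edges that meet its neighbors but not the vertex itself. Let $Y_n(k)$ and $X_n(k)$ be the numbers of vertices with second degree at least $k$ and exactly $k$. Ostroumova and Grechnikov \cite{OG} treated the case $a=m=1$. The work closest to ours is that of Kupavskii, Ostroumova, Shabanov and Tetali \cite{KOST}. For $m=1$ and all $a>0$ they found the asymptotics of both expectations. Using Talagrand's inequality, they proved the concentration of $Y_n(k)$ for $k=O(n^{1/(2+a+\delta)})$ and of $X_n(k)$ for $k=O(n^{1/(4+a+\delta)})$. For $m>1$ they conjectured that $\E Y_n(k)=\Theta(nk^{-a})$ when $k=O(n^{\min\{1/(2+a),1/(2a)\}})$, and they sketched a concentration result conditional on this conjecture.

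Neighbors have also been studied through the local limit of the graph \cite{BBCS}. It is known that the degree of an older neighbor of a typical vertex has a size-biased tail \cite{BBCS,GHHR}. Hui and Wang \cite{HW} showed, in the finite variance regime, that the degrees of the neighbors of a vertex of large degree $d$ add up to order $d\ln d$. In these results $n$ tends to infinity first, so they do not address the admissible growth of $k$ with $n$. For ordinary degrees that question is treated in \cite{Gr} and, for the preferential attachment tree, by Brightwell and Luczak \cite{BL}.

In this paper we prove the conjecture of \cite{KOST} with the exact constant, and we locate the concentration thresholds of $Y_n(k)$ and $X_n(k)$ for all $a$ and $m$. They are $n^{1/(1+a)}$ and $n^{1/(2+a)}$. The reason is that a large second degree is usually inherited from one neighbor of large degree. There are about $nk^{-1-a}$ vertices of degree at least $k$ and about $nk^{-2-a}$ vertices of degree exactly $k$. Concentration holds precisely when the relevant number tends to infinity.

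From \cite{KOST} we take the representation of the graph by independent variables and the bound on the effect of one variable. Our main additional tool is an approximate monotonicity of the conditional distribution of a second degree (Lemma \ref{mono}). It turns tail estimates into point estimates and replaces the recurrences of \cite{KOST}.

Section \ref{sec2} contains the definitions, the results and five auxiliary lemmas. Section \ref{sec3} is devoted to concentration. Section \ref{sec4}, which does not depend on Section \ref{sec3}, proves the auxiliary lemmas and the formulas for the expectations.

\section{Definitions and results}\label{sec2}

\subsection{Definitions}

We write $[t]$ for the vertex containing the point $t$, and $t\in v$ if $[t]=v$. Let $d(v)$ be the degree of $v$, so that $d(v)-m$ edges have their heads in $v$. Let $\Nb(v)$ be the set of neighbors of $v$ other than $v$, and $\Nb[v]=\Nb(v)\cup\{v\}$. A neighbor $u$ of $v$ is \emph{older} if $u<v$ and \emph{younger} otherwise. There are at most $m$ older neighbors.

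The \emph{second degree} $d_2(v)$ is the number of edges that have an end in $\Nb(v)$ and are not incident to $v$. As in \cite{KOST}, we call $v$ a \emph{$k$-vertex} if $d_2(v)\ge k$. Adding edges to a graph never decreases a second degree. A vertex has at most $m$ loops, and two vertices are joined by at most $m$ edges, so
\begin{equation}\label{nb}
d_2(v)\ge d(u)-2m\quad\text{and}\quad d_2(v)\ge|\Nb(u)|-1\qquad\text{for }u\in\Nb(v).
\end{equation}

Throughout the paper,
$$
\chi=\frac1{1+a},\qquad \kappa=\frac{\min\{a,1\}}2,\qquad \tau=\frac n{k^{1+a}},\qquad A=\frac{(a+1)\Gamma(ma+a+1)}{a\,\Gamma(ma)} .
$$
For points $s\le t$ and a vertex $v$ we put
$$
b_t=(N/t)^\chi,\qquad \beta_v=(n/v)^\chi,\qquad \pi(t,s)=s^{-\chi}t^{\chi-1}.
$$
Thus $b_t\asymp\beta_v$ for $t\in v$. The \emph{weight} of the point $s$ at time $t$ is $w_t(s)=a+\#\{r\le t:h(r)=s\}$, and $\mathcal F_t$ is the $\sigma$-field generated by the first $t$ edges. For $t\in v$ define
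$$
D_t=d([h(t)]),\qquad F_v=\sum_{r:\,h(r)\in v}d([r]),\qquad \rho_t=F_v+\sum_{r\in v,\ r\ne t}D_r .
$$
The variable $F_v$ bounds the total degree of the younger neighbors of $v$. Hence
\begin{equation}\label{up}
d_2(v)\le F_v+\sum_{r\in v}D_r=D_t+\rho_t,\qquad d(v)\le m+F_v .
\end{equation}
Finally, let $M(y)=\#\{t:D_t\ge y\}=\sum_{d\ge y}(d-m)R(d,n)$.

The letters $c,C,\gamma$ denote positive constants that may change from line to line. They may depend on $a$, $m$, other fixed parameters, and the constants implied in the hypotheses on $k$. We always assume that $n$ is large.

\subsection{Expectation}

\begin{Th}\label{EY}
For $1\le k=O(n^{1/(1+a)})$,
$$
\E Y_n(k)=\frac{An}{k^a}\left(1+O\bigl(k^{-\kappa/2}\bigr)+O\left(\frac{k^{1+a}}n\right)\right).
$$
\end{Th}

Since $Y_n(k)$ is monotone in $k$, we obtain the following statement. It contains Conjecture 1 of \cite{KOST}.

\begin{cor}
For every $m\ge1$ and $1\le k=o(n^{1/(1+a)})$ we have $\E Y_n(k)=\Theta(nk^{-a})$.
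\end{cor}

\begin{Th}\label{EX}
For $1\le k=O(n^{1/(1+a)})$,
$$
\E X_n(k)=\frac{aAn}{k^{1+a}}\left(1+O(k^{-\gamma})+O\left(\sqrt{k^{1+a}/n}\right)\right).
$$
\end{Th}

For $m=1$ these main terms were found in \cite{KOST}, with smaller error terms. The following lemmas are used both for these theorems and for concentration.

\begin{Lem}\label{mom}
Fix integers $r,p\ge0$.

{\rm(i)} For distinct edges $t_1,\dots,t_r$, points $s_i\le t_i$ and arbitrary points $q_1,\dots,q_p$,
$$
\E\Bigl[\prod_{i}\I\{h(t_i)=s_i\}\prod_{j}d([q_j])\Bigr]\le C\prod_i\pi(t_i,s_i)\prod_jb_{q_j}.
$$

{\rm(ii)} For $s\le T\le N$ we have $\E w_T(s)^p\le C(T/s)^{p\chi}$ and $\E[w_T(s)^{-a/2}\mid\mathcal F_s]\le C(s/T)^{a\chi/2}$.
\end{Lem}

\begin{Lem}\label{tails}
For all $y,L>0$:

{\rm(i)} $\sum_v\Prob(F_v\ge y)\le Cny^{-a-1/2}$;

{\rm(ii)} $\Prob(D_t\ge y)\le C(b_t/y)^a$, and hence $\E M(y)\le Cny^{-a}$;

{\rm(iii)} $\sum_t\Prob(D_t\ge y,\ \rho_t\ge L)\le Cny^{-a}L^{-\kappa}$.
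\end{Lem}

\begin{Lem}\label{approx}
For $k=O(n^\chi)$ and $0\le\lambda\le k/2$,
$$
\E\bigl[M(k-\lambda)-M(k)\bigr]\le C(\lambda+1)\tau,\qquad \E|Y_n(k)-M(k)|\le Cnk^{-a-\kappa/2}.
$$
\end{Lem}

Put $t_0=m^2+\lceil1/a\rceil$ and consider a vertex $v>t_0$. Let $\mathcal A_v$ be the $\sigma$-field generated by the first $t_0$ edges and by the set of edges incident to $v$, together with their heads. Let $U$ be an $\mathcal A_v$-measurable set of at most $m^2$ points of neighbors of $v$. Define
$$
x(U)=\#\{t>t_0:\ h(t)\in U,\ [t]\notin\Nb[v]\}.
$$
Let $\mathcal B$ be generated by $\mathcal A_v$ and the sets $h^{-1}(s)$ for all points $s\notin U$ of neighbors of $v$.

\begin{Lem}\label{mono}
The variable $d_2(v)-x(U)$ is $\mathcal B$-measurable, and there is $\alpha=\alpha(a,m)$ such that
\begin{equation}\label{ratio}
(j+1)\,\Prob(x(U)=j+1\mid\mathcal B)\le(j+\alpha)\,\Prob(x(U)=j\mid\mathcal B)\qquad(j\ge0).
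\end{equation}
Consequently, for every $\mathcal E\in\mathcal B$, every $k$ and every $z>0$,
\begin{equation}\label{local}
\Prob\bigl(d_2(v)=k,\ x(U)\ge z,\ \mathcal E\bigr)\le\frac Cz\,\Prob\bigl(x(U)\ge z/2,\ \mathcal E\bigr).
\end{equation}
\end{Lem}

Let $U_v$ be the set of all points of the older neighbors of $v$.

\begin{Lem}\label{early}
For all $k\ge1$ we have $\sum_{v>t_0}\Prob\bigl(d_2(v)=k,\ x(U_v)<k/2\bigr)\le C\tau k^{-\gamma}$.
\end{Lem}

\subsection{Concentration}

Our main result holds for every $a>0$ and $m\ge1$.

\begin{Th}\label{main}
Let $k=k(n)\to\infty$.

{\rm(i)} $Y_n(k)/(Ank^{-a})\to1$ in probability if and only if $k=o(n^{1/(1+a)})$.

{\rm(ii)} Suppose that $k=o(n^{1/(1+a)})$. Then $X_n(k)/(aAnk^{-1-a})\to1$ in probability if and only if $k=o(n^{1/(2+a)})$.
\end{Th}

The assumption in (ii) just says that the normalization tends to infinity. Theorem \ref{main} follows, by passing to subsequences, from Theorems \ref{EY} and \ref{EX} and the next two theorems.

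\begin{Th}\label{conc}
There is $\gamma=\gamma(a,m)>0$ such that

{\rm(i)} $\E|Y_n(k)-\E Y_n(k)|\le Cnk^{-a}(k^{1+a}/n)^\gamma$ for $1\le k\le n^{1/(1+a)}$;

{\rm(ii)} $\E|X_n(k)-\E X_n(k)|\le Cnk^{-1-a}\bigl(\sqrt{k^{2+a}/n}+n^{-\gamma}\bigr)$ for $1\le k\le n^{1/(2+a)}$.
\end{Th}

\begin{Th}\label{fail}
{\rm(i)} If $k\asymp n^{1/(1+a)}$, then $\liminf\Prob(Y_n(k)\ge Knk^{-a})>0$ for every $K$. If $k/n^{1/(1+a)}\to\infty$, then $\E Y_n(k)=o(nk^{-a})$.

{\rm(ii)} If $k\asymp n^{1/(2+a)}$, then $\liminf\Prob(X_n(k)\ge Knk^{-1-a})>0$ for every $K$. If $k/n^{1/(2+a)}\to\infty$ and $k=o(n^{1/(1+a)})$, then $X_n(k)/\E X_n(k)\to0$ in probability.
\end{Th}

Markov's inequality gives concentration in the form stated in \cite{KOST}.

\begin{cor}
For every $\delta>0$ there is $\epsilon>0$ such that
$$
\Prob\bigl(|Y_n(k)-\E Y_n(k)|>(\E Y_n(k))^{1-\epsilon}\bigr)\to0\qquad\text{for }k=O(n^{1/(1+a+\delta)}).
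$$
The same holds for $X_n(k)$ when $k_0\le k=O(n^{1/(2+a+\delta)})$, where $k_0=k_0(a,m)$.
\end{cor}

We also determine the size of the fluctuations of $Y_n(k)$.

\begin{Th}\label{var}
For $1\le k=O(n^{1/(1+a)})$ we have $\Var Y_n(k)\le Cnk^{1-a}\ln n\,\ln(2k)$. For $k_0\le k\le cn^{1/(1+a)}$ we have $\Var Y_n(k)\ge cnk^{1-a}$.
\end{Th}

We expect that the logarithms can be removed, but we do not prove this. We have not optimized the exponents $\gamma$.

\section{Concentration}\label{sec3}

\subsection{Independent variables and bundles}

The following description is from \cite{KOST}. Let $\xi_1,\dots,\xi_N$ be independent. The variable $\xi_t$ selects each point $s\le t$ with probability $a/Z_t$, and then $h(t)=s$. It selects each edge $r<t$ with probability $1/Z_t$, and then $h(t)=h(r)$ and we call $r$ the \emph{parent} of $t$. This produces $H^n_{a,m}$.

The \emph{bundle} $Q_t$ consists of the edge $t$ and all its descendants. Changing $\xi_t$ moves the common head of the edges of $Q_t$ and changes nothing else. A bundle of current size $q$ receives the edge $r$ with probability $q/Z_r$. Therefore its $p$th rising factorial is multiplied in mean by $1+p/Z_r$ at step $r$, and
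\begin{equation}\label{Q}
\E|Q_t|\asymp b_t,\qquad \E|Q_t|^p\le Cb_t^p .
\end{equation}

The next lemma is also from \cite{KOST}. We include a proof valid for all $m$.

\begin{Lem}\label{move}
Suppose that a change of $\xi_t$ moves $Q_t$ from the vertex $u$ to the vertex $u'$. Then at most $2k+2$ vertices cease to be $k$-vertices. All of them lie in $\Nb[u]\cup\{u'\}$, where $\Nb[u]$ refers to the graph before the change.
\end{Lem}

\begin{proof}
A vertex outside $\Nb[u]\cup\{u'\}$ keeps its neighbors, and every edge counted in its second degree is still counted. A vertex of $\Nb(u)\setminus\{u'\}$ is adjacent to $u$ or $u'$ in the new graph. By \eqref{nb}, each of $u,u'$ has at most $k$ neighbors that are not $k$-vertices.
\end{proof}

Let $f$ be a function of $\xi_1,\dots,\xi_N$, and let $f^{(t)}$ be its value after $\xi_t$ is resampled. We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} and the orthogonality of the centered variables $\E[f\mid\xi_t]$:
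\begin{equation}\label{ES}
\sum_t\Var\E[f\mid\xi_t]\le\Var f\le\sum_t\E\bigl(f-f^{(t)}\bigr)_+^2 .
\end{equation}

\subsection{Proof of Theorem \ref{var}}

\emph{Upper bound.} Write $G=H_{a,m}^n$, and let $Y(\cdot)$ denote the number of $k$-vertices of a graph. Put $L_t=Y(G)-Y(G-Q_t)$. The resampled graph contains $G-Q_t$. Hence Lemma \ref{move} and \eqref{ES} give
$$
\Var Y_n(k)\le(2k+2)\,\E\sum_tL_t .
$$

Let $\Delta$ be the largest number of bundles containing one edge. An edge has a parent with probability $(t-1)/Z_t\le\chi$, so $\Prob(\Delta>j)\le N\chi^j$. Thus $\Delta\le C\ln n$ with probability at least $1-n^{-3}$.

Suppose that $d_2(v)=k+j$ with $j\ge0$. For every edge $e$ counted in $d_2(v)$, choose an edge $e'$ joining $v$ to an end of $e$. The edge $e$ is still counted in $G-Q_t$ unless $Q_t$ contains $e$ or $e'$. So the decrease of $d_2(v)$, summed over all $t$, is at most $2\Delta(k+j)$. For $v$ to contribute to $L_t$, the decrease must be at least $j+1$. Therefore
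$$
\sum_tL_t\le2\Delta\sum_{j\ge0}\frac{k+j}{j+1}X_n(k+j)\le4\Delta\Bigl(Y_n(k)+\sum_{j<k}\frac{kX_n(k+j)}{j+1}\Bigr).
$$
By Theorems \ref{EY} and \ref{EX}, the last bracket has expectation at most $Cnk^{-a}\ln(2k)$. Since $\sum_tL_t\le Nn$ always, the upper bound follows.

\medskip
\emph{Lower bound.} We fix a small $\varepsilon>0$ and then take $k$ and $\tau$ large in terms of $\varepsilon$. Until the last paragraph of the proof, the constants do not depend on $\varepsilon$. Consider $t$ with $\varepsilon k\le b_t\le2\varepsilon k$, so that $t\asymp\varepsilon^{-1-a}\tau$. Let $G_s$ be the graph in which $\xi_t$ is set to select the point $s$.

Take $s\le\varepsilon\tau$ and $s'\in[t/2,t]$. Let $\ell(s')$ be the number of $k$-vertices of $G_{s'}$ in the closed neighborhood of $[s']$. Let $\mathcal E$ be the event that $[s]$ has degree at least $k+2m$ in $G_s$. When we pass from $G_{s'}$ to $G_s$, at most $\ell(s')+1$ $k$-vertices are lost, by Lemma \ref{move}. The edges of $Q_t$ start at no fewer than $|Q_t|/m$ vertices, and at most $\ell(s')$ of these are $k$-vertices of $G_{s'}$. On $\mathcal E$, all of them except possibly $[s]$ are $k$-vertices of $G_s$. Hence
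\begin{equation}\label{gain}
Y(G_s)-Y(G_{s'})\ge\I_{\mathcal E}|Q_t|/m-2\ell(s')-2 .
\end{equation}
The degree of $[s]$ in $G_s$ is at least its degree in $G$, so Lemma \ref{mom}(ii) gives $\Prob(\mathcal E^c)\le C\varepsilon^{a\chi/2}$. By \eqref{Q} and the Cauchy--Schwarz inequality, $\E[\I_{\mathcal E}|Q_t|]\ge cb_t$.

The average of $\E\ell(s')$ over $s'\in[t/2,t]$ is at most $C\,\E[\ell\,\I\{h(t)\ge t/2\}]$, where $\ell$ counts the $k$-vertices of $G$ in $\Nb[u]$ and $u=[h(t)]$. All but $m+2$ vertices of $\Nb[u]$ have the form $[r]$ with $h(r)\in u$ and $[r]\ne u,[t]$. If $[r]$ is a $k$-vertex, then by \eqref{up} one of the variables $D_r$, $D_{r'}$ (with $r'\in[r]$, $r'\neq r$), $F_{[r]}$ is at least $k/(m+1)$. We apply Markov's inequality, Lemma \ref{mom}(i) and the elementary sums \eqref{S1}, \eqref{S2} below to these three cases:
$$
\Prob\bigl(h(t)=s',\ h(r)\in[s'],\ d_2([r])\ge k\bigr)\le C\pi(t,s')\pi(r,s')\left(\frac{b_{s'}}k+\Bigl(\frac{b_r}k\Bigr)^a+\frac{b_r\ln(eb_r)}k\right).
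$$
Summing over $r>s'$ and $s'\in[t/2,t]$, we see that the average of $\E\ell(s')$ is at most
$$
C+Cb_t\bigl(\varepsilon^{\min\{a,1\}}+k^{-1}\ln^2k\bigr).
$$
So the expectation of \eqref{gain}, averaged over $s$ and $s'$, is at least $cb_t$.

The variable $\xi_t$ selects a point $s\le\varepsilon\tau$, or a point $s'\in[t/2,t]$, each with probability at least $c(\varepsilon)$. Thus $\Var\E[Y_n(k)\mid\xi_t]\ge c(\varepsilon)k^2$. There are at least $c\tau$ such $t$, and \eqref{ES} gives $\Var Y_n(k)\ge ck^2\tau=cnk^{1-a}$. \qed

\subsection{Proof of Theorem \ref{conc}(i)}

If $\tau\ge\sqrt n$, then Theorem \ref{var} gives $\E|Y_n(k)-\E Y_n(k)|\le Ck\sqrt\tau\ln n\le Ck\tau^{3/4}$. This suffices, since $k\tau=nk^{-a}$.

Assume that $1\le\tau<\sqrt n$. Then $k$ is large and $k\ge\tau^\chi$. Put $\lambda=k\tau^{-1/4}/4$ and
$$
\phi(d)=(d-m)\min\Bigl\{1,\frac{(d-k+\lambda)_+}\lambda\Bigr\},\qquad \Phi=\sum_v\phi(d(v)).
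$$
Then $M(k)\le\Phi\le M(k-\lambda)$, so Lemma \ref{approx} gives
$$
\E|Y_n(k)-\Phi|\le Ck\tau(k^{-\kappa/2}+\tau^{-1/4}).
$$

Moving a bundle changes two degrees and preserves $\sum_v(d(v)-m)$. Since $0\le d-m-\phi(d)\le k$, it changes $\Phi$ by at most $2k$. Moreover, $\phi$ is nondecreasing, vanishes below $k/2$, and has Lipschitz constant at most $Ck/\lambda$. Hence
$$
(\Phi-\Phi^{(t)})_+\le C\tau^{1/4}\min\{k,|Q_t|\}\,\I\{D_t\ge k/2\}.
$$
Fix $a'$ with $\max\{0,a-1\}<a'<a$. H\"older's inequality, \eqref{Q} and Lemma \ref{tails}(ii) give
$$
\E[|Q_t|^2\I\{D_t\ge k/2\}]\le Cb_t^2(b_t/k)^{a'}.
$$
At most $m\tau$ values of $t$ have $b_t>k$, and $2+a'>1+a$. So \eqref{ES} yields
$$
\Var\Phi\le C\tau^{1/2}\Bigl(k^2\tau+k^{-a'}\sum_{t:\,b_t\le k}b_t^{2+a'}\Bigr)\le Ck^2\tau^{3/2}.
$$
Finally,
$$
\E|Y_n(k)-\E Y_n(k)|\le2\E|Y_n(k)-\Phi|+\sqrt{\Var\Phi}\le Ck\tau\bigl(\tau^{-\chi\kappa/2}+\tau^{-1/4}\bigr).\qquad\qed
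$$

\subsection{Proof of Theorem \ref{conc}(ii)}

Put $c_0=1/(6+2a)$. We have $X_n(k)=Y_n(k)-Y_n(k+1)$. For $k\le n^{c_0}$, Theorem \ref{var} therefore gives $\Var X_n(k)\le C\tau^2n^{-1/2}\ln^2n$, which is enough. For larger $k$ the claim follows from the next lemma, because $k/\tau=k^{2+a}/n$.

\begin{Lem}\label{split}
Let $n^{c_0}\le k=O(n^{1/(2+a)})$. Then $X_n(k)=X'_n(k)+X''_n(k)$, where both terms are nonnegative, $\E X''_n(k)\le C\tau n^{-\gamma}$ and $\Var X'_n(k)\le Ck\tau$.
\end{Lem}

\begin{proof}
The \emph{record} $\mathcal R$ of a vertex $v$ consists of the set $S$ of points of $\Nb[v]$, the set $I=h^{-1}(S)$, and the heads of the edges in $I$. These data determine all edges at $v$, and they determine $d_2(v)$. So $v$ has record $\mathcal R$ exactly when the edges of $I$ have the prescribed heads and no other edge has its head in $S$. The record also determines $W_t=\sum_{s\in S,\,s\le t}w_{t-1}(s)$, and
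\begin{equation}\label{rec}
\Prob(\mathcal R)=\prod_{t\in I}\frac{w_{t-1}(h(t))}{Z_t}\prod_{t\notin I}\Bigl(1-\frac{W_t}{Z_t}\Bigr).
\end{equation}

Let $\eta=c_0\min\{a,1\}/6$. Call a record \emph{regular} if $\min S\ge\tau n^{-\eta}$ and
\begin{equation}\label{reg}
\sum_{s\in S,\,s\le t}w_t(s)\le n^{2\eta}(t/\tau)^\chi\qquad\text{for all }t\le N .
\end{equation}
The left side of \eqref{reg} bounds both $W_t$ and $|I\cap[1,t]|$. Let $X'_n(k)$ count the vertices of second degree $k$ with a regular record, and let $X''_n(k)$ count the other vertices of second degree $k$.

\emph{Irregular records.} Let $\mathcal G$ be the event that $w_t(s)\le n^{\eta/3}(t/s)^\chi$ for all $s\le t\le N$. By Lemma \ref{mom}(ii) with $p$ large, $\Prob(\mathcal G^c)\le C/n$.

On $\mathcal G$, the vertex $v$ and its older neighbors contribute at most $Cn^{\eta/3}(t/\min S)^\chi$ to the sum in \eqref{reg}. At most $Cn^{\eta/3}(T/v)^\chi$ edges $r\in[T,2T]$ have their heads in $v$, and for each of them the vertex $[r]$ contributes at most $Cn^{\eta/3}(t/T)^\chi$. Summing over dyadic $T$, we find that the sum in \eqref{reg} is at most $n^\eta(t/\min S)^\chi$. So on $\mathcal G$ a record can be irregular only if $\min S<\tau n^{-\eta}$.

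The last event belongs to $\mathcal A_v$. By \eqref{local} and Lemma \ref{mom}(i),
\begin{align*}
\sum_{v>t_0}\Prob\bigl(d_2(v)=k,\ x(U_v)\ge k/2,\ \min S<\tau n^{-\eta}\bigr)
&\le\frac Ck\sum_{s<\tau n^{-\eta}}\E\bigl[1+d([s])\bigr]\\
&\le\frac Ckn^\chi(\tau n^{-\eta})^{1-\chi}=C\tau n^{-\eta(1-\chi)} .
\end{align*}
Together with Lemma \ref{early} and $\tau\ge ck\ge cn^{c_0}$, this gives $\E X''_n(k)\le C\tau n^{-\gamma}$.

\emph{Disjoint records.} Let $\mathcal R,\mathcal R'$ be regular records of two vertices with $S\cap S'=\emptyset$. If they can occur together, then $I\cap I'=\emptyset$. Their joint probability is then a product as in \eqref{rec}, with the factor $1-(W_t+W_t')/Z_t$ for $t\notin I\cup I'$. This factor is at most $(1-W_t/Z_t)(1-W'_t/Z_t)$. Hence
$$
\Prob(\mathcal R\cap\mathcal R')\prod_{t\in I}\Bigl(1-\frac{W'_t}{Z_t}\Bigr)\prod_{t\in I'}\Bigl(1-\frac{W_t}{Z_t}\Bigr)\le\Prob(\mathcal R)\Prob(\mathcal R').
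$$
Summing over dyadic $T$ between $\tau n^{-\eta}$ and $N$, we get from \eqref{reg}
$$
\sum_{t\in I}\frac{W_t'}{Z_t}\le C\sum_T\frac{n^{4\eta}(T/\tau)^{2\chi}}T\le Cn^{5\eta}\ln n\Bigl(\frac1\tau+\frac{k^2}n\Bigr)=C\,\frac k\tau\,n^{5\eta}\ln n\,(k^{-1}+k^{-a})=o\Bigl(\frac k\tau\Bigr).
$$
The same bound holds with the records exchanged. As $k/\tau=O(1)$, we conclude that $\Prob(\mathcal R\cap\mathcal R')\le(1+k/\tau)\Prob(\mathcal R)\Prob(\mathcal R')$.

\emph{Overlapping records.} If $S\cap S'\ne\emptyset$, the two vertices are at distance at most $2$. A vertex $v$ with $d_2(v)=k$ has at most $k$ vertices at distance exactly $2$. By \eqref{nb}, it has at most $k+1$ neighbors of second degree $k$. Therefore
$$
\E X_n'(k)^2\le(2k+2)\E X_n'(k)+(1+k/\tau)(\E X_n'(k))^2 .
$$
Theorem \ref{EX} gives $\E X'_n(k)\le C\tau$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{fail}}

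\emph{Part (i).} Let $k\asymp n^\chi$, so that $nk^{-a}\asymp n^\chi$. For fixed $j$, the first $j$ edges all end at the point $1$ with positive probability. Given this event, $w_N(1)$ has mean
$$
\mu=(a+j)\prod_{t=j+1}^N(1+1/Z_t)\ge cj^{1-\chi}n^\chi .
$$
Its conditional second moment is at most $(a+j)(a+j+1)\prod_{t=j+1}^N(1+2/Z_t)\le2\mu^2$. By the Paley--Zygmund inequality, $w_N(1)\ge\mu/2$ with conditional probability at least $1/8$. Thus $\liminf\Prob(d(1)\ge Kn^\chi)>0$ for every $K$. The vertex $1$ has at least $d(1)/m-2$ neighbors, and all of them are $k$-vertices if $d(1)\ge k+2m$. This proves the first assertion.

For the second, put $y=k/(m+1)$ and fix an integer $p>a$. By \eqref{up} and Lemmas \ref{mom} and \ref{tails}(i),
$$
\E Y_n(k)\le\sum_v\Prob(F_v\ge y)+y^{-p}\sum_v\E d(v)^{p+1}\le Cnk^{-a}\bigl(k^{-1/2}+(n^\chi/k)^{p-a}\bigr)=o(nk^{-a}).
$$

\medskip
\emph{Part (ii).} For an older neighbor $u$ of $v$, let $\Lambda(v,u)$ be the sum of the degrees of the vertices in $\Nb[v]\setminus\{u\}$. Call $v$ \emph{$L$-light with center $u$} if $\Lambda(v,u)\le L$. In this case $|d_2(v)-d(u)|\le L+2m$. We claim that for $L\ge2m$,
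\begin{equation}\label{light}
\E\#\{v:\ d_2(v)=k,\ v\text{ is not $L$-light}\}\le t_0+C\tau(k^{-\gamma}+L^{-\kappa}),
\end{equation}
with $C$ independent of $L$.

By Lemma \ref{early}, it suffices to count the vertices $v>t_0$ with $x(U_v)\ge k/2$. For such a vertex there is $t\in v$ such that $u=[h(t)]$ is an older neighbor and $x(U)\ge k/(2m)$, where $U$ is the set of points of $u$. For this $U$ the event $\{\Lambda(v,u)>L\}$ belongs to $\mathcal B$. Also $x(U)\le D_t$, and $\Lambda(v,u)\le m+2\rho_t$ by \eqref{up}. So \eqref{local} and Lemma \ref{tails}(iii) bound the expected number of these vertices by
$$
\frac Ck\sum_t\Prob\bigl(D_t\ge k/(4m),\ \rho_t\ge L/4\bigr)\le C\tau L^{-\kappa}.
$$
This proves \eqref{light}.

\emph{Above the threshold.} Suppose that $\tau\to\infty$ and $\tau/k\to0$, and fix $L$. By Theorem \ref{Gr}, with probability $1-o(1)$ no vertex has degree within $L+2m$ of $k$. Then no vertex of second degree $k$ is $L$-light. By \eqref{light}, $\limsup\Prob(X_n(k)>\delta\tau)\le CL^{-\kappa}/\delta$ for every $\delta>0$. Since $L$ is arbitrary and $\E X_n(k)\sim aA\tau$, the second assertion follows.

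\emph{At the threshold.} Now let $\tau\asymp k$. Fix an integer $K$. Put $\ell=\lfloor n/k\rfloor$, and consider the graph at the moment when it has $n'=n-\ell$ vertices. By Theorem \ref{EX} and Lemma \ref{split}, the sum $\sum_{j=0}^{K-1}X'_{n'}(k-j)$ has mean at least $cKk$ and $L^2$-norm at most $CKk$. Here $c$ and $C$ do not depend on $K$. By the Paley--Zygmund inequality, the sum is at least $c_1Kk$ with probability at least $c_1$, for some $c_1>0$ independent of $K$.

By \eqref{light} we can choose $L$, independent of $K$, with the following property: with probability at least $1-c_1/3$, at most $c_1Kk/2$ vertices with second degree in $(k-K,k]$ fail to be $L$-light. By Theorem \ref{Gr} we can then choose $K'$ such that, with probability at least $1-c_1/3$, at most $K'$ vertices have degree within $K+L+2m$ of $k$.

Hence, with probability at least $c_1/3$, there are $c_1Kk/2$ or more $L$-light vertices with second degree in $(k-K,k]$, and they have at most $K'$ centers. Fix such a graph. The light vertices with a given center $u$ have at most $2L+4m+1$ different second degrees. Among them we keep only those with the most frequent value, say $k-j_u$, where $0\le j_u<K$. In total we keep at least $c_2Kk$ vertices, with $c_2>0$ independent of $K$. We keep at most $2K'k$ vertices, since each is adjacent to a center.

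Now add the remaining $m\ell$ edges. As long as no center has received more than $K$ of them, the next edge goes to a given center with conditional probability between $ck/n$ and $Ck/n$. So the probability that every center $u$ receives exactly $j_u$ new edges is at least
$$
\frac{(m\ell)!}{(m\ell-j)!\prod_uj_u!}\Bigl(\frac{ck}n\Bigr)^j\Bigl(1-\frac{CK'k}n\Bigr)^{m\ell}\ge c(K,K')>0,\qquad j=\sum_uj_u .
$$
Call a kept vertex $v$ with center $u$ \emph{spoiled} if some new edge ends in $\Nb[v]\setminus\{u\}$. This has probability at most $CL\ell/n=O(1/k)$. Hence with probability $1-o(1)$ at most $\sqrt k$ vertices are spoiled. If every center $u$ receives exactly $j_u$ edges, then every unspoiled kept vertex has final second degree $k$. Therefore $\liminf\Prob(X_n(k)\ge c_2Kk/2)>0$. Since $K$ is arbitrary and $k\asymp\tau$, the proof is complete. \qed

\section{Estimation of $\E Y_n(k)$ and $\E X_n(k)$}\label{sec4}

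We write $w^{(j)}=w(w+1)\cdots(w+j-1)$. For fixed $\theta>-a$ we have
$$
\prod_{t=s}^T(1+\theta/Z_t)\asymp(T/s)^{\theta\chi}.
$$

\subsection{Proof of Lemma \ref{mom}}

We use the rising factorial method of Bollob\'as and Riordan \cite{BR}. Since $d(v)\le C\sum_{s\in v}w_N(s)$, it is enough to prove (i) with $w_N(q_j)$ in place of $d([q_j])$. Put
$$
e_t(s)=\#\{i:s_i=s,\ t_i>t\}+\#\{j:q_j=s\},\qquad V_t=\prod_{i:\,t_i\le t}\I\{h(t_i)=s_i\}\prod_{s=1}^Nw_t(s)^{(e_t(s))}.
$$
Then $V_0\le C$. If $t=t_i$ for some $i$, the identity $w\,(w+1)^{(e-1)}=w^{(e)}$ gives $\E[V_t\mid\mathcal F_{t-1}]=V_{t-1}/Z_t$. For other $t$, the identity $(w+1)^{(e)}=w^{(e)}(1+e/w)$ gives
$$
\E[V_t\mid\mathcal F_{t-1}]=V_{t-1}\Bigl(1+\frac1{Z_t}\sum_{s\le t}e_t(s)\Bigr)\le V_{t-1}(1+1/Z_t)^{\sum_{s\le t}e_t(s)}.
$$
The index $i$ contributes to the exponent when $s_i\le t<t_i$, and the index $j$ contributes when $t\ge q_j$. Hence $\E V_N\le C\prod_it_i^{-1}(t_i/s_i)^\chi\prod_jb_{q_j}$. This proves (i). Stopping at time $T$ proves the first part of (ii).

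For the second part, let $f(w)=\Gamma(w-a/2)/\Gamma(w)$. Then $f(w)\asymp w^{-a/2}$ for $w\ge a$, and $f(w+1)=f(w)(1-a/(2w))$. So for $t>s$,
$$
\E[f(w_t(s))\mid\mathcal F_{t-1}]=f(w_{t-1}(s))\bigl(1-a/(2Z_t)\bigr).
$$
It remains to multiply over $s<t\le T$. \qed

\subsection{Proof of Lemma \ref{tails}}

Fix integers $p>a$ and $j\ge1$. Comparison with integrals gives
\begin{align}
\sum_{s\le t}\pi(t,s)\min\{1,b_s/y\}^p&\le Ct^{\chi-1}(Ny^{-1-a})^{1-\chi}=C(b_t/y)^a,\label{S1}\\
\sum_{s\in v}\sum_{t\ge s}\pi(t,s)\,b_t^j&\le C\beta_v^j\ln(e\beta_v).\label{S2}
\end{align}

(i) We may assume that $y\ge1$. For a fixed integer $q$, expand $F_v^q$ and group equal edges. By Lemma \ref{mom}(i) and \eqref{S2}, $\E F_v^q\le C\beta_v^q\ln^q(e\beta_v)$. Taking $q$ large, we get for every fixed $\epsilon\in(0,1)$
\begin{equation}\label{Fsmall}
\sum_{v:\,\beta_v<y^{1-\epsilon}}\Prob(F_v\ge y)\le Cny^{-2-a}.
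\end{equation}
There are at most $ny^{-(1-\epsilon)(1+a)}$ other vertices. The choice $\epsilon=\chi/2$ gives (i).

(ii) We bound $\I\{d([s])\ge y\}$ either by $1$ or by $(d([s])/y)^p$. Lemma \ref{mom}(i) then gives
$$
\Prob(h(t)=s,\ D_t\ge y)\le C\pi(t,s)\min\{1,b_s/y\}^p .
$$
Now apply \eqref{S1}, and note that $\sum_tb_t^a\le Cn$.

(iii) Let $t\in v$. If $\rho_t\ge L$, then $F_v\ge L/m$ or $D_r\ge L/m$ for some $r\in v$ other than $t$. We bound the indicator of each of these events either by $1$ or by the first power of the corresponding ratio. With Lemma \ref{mom}(i) and \eqref{S2}, this gives
\begin{align*}
\Prob(h(t)=s,\ D_t\ge y,\ \rho_t\ge L)\le{}&C\pi(t,s)\min\{1,b_s/y\}^p\\
&\times\Bigl(\min\Bigl\{1,\frac{b_t\ln(eb_t)}L\Bigr\}+\sum_{r\in v}\sum_{s'\le r}\pi(r,s')\min\Bigl\{1,\frac{b_{s'}}L\Bigr\}\Bigr).
\end{align*}
Here the term of $F_v$ that comes from the edge $t$ itself, present when $s\in v$, contributes $O(b_t)$ to the numerator $b_t\ln(eb_t)$.

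We use $\min\{1,z\}\le z^\kappa$. Since $\kappa<a$, we have $\sum_{s'\le r}\pi(r,s')b_{s'}^\kappa\le Cb_r^\kappa$. So the bracket is at most $Cb_t^{3\kappa/2}L^{-\kappa}$. It remains to apply \eqref{S1} and the bound $\sum_tb_t^{a+3\kappa/2}\le Cn$, which holds because $3\kappa/2<1$. \qed

\subsection{Proof of Lemma \ref{approx} and Theorem \ref{EY}}

Both statements are trivial for bounded $k$, so let $k$ be large. By Stirling's formula, $c_d=aAd^{-2-a}(1+O(1/d))$. The integral representation of the beta function gives
$$
\sum_{d\ge m}(d-m)c_d=\frac{\B(ma+1,a)}{\B(ma,a+1)}=m .
$$
Since $\sum_d(d-m)R(d,n)=mn$, Theorem \ref{Gr} yields
\begin{equation}\label{EM}
\E M(k)=mn-\sum_{m\le d<k}(d-m)\bigl(c_dn+O(1/d)\bigr)=Ank^{-a}\bigl(1+O(1/k)\bigr)+O(k).
\end{equation}
Theorem \ref{Gr} also gives $\E[(d-m)R(d,n)]\le C(\tau+1)\le C\tau$ for $d\ge k/2$. This proves the first inequality of the lemma.

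Put $L=\sqrt k$, $y=k/(m+1)$ and
$$
\Xi=\#\{v:F_v\ge y\}+\#\{t:D_t\ge y,\ \rho_t\ge L\}.
$$
By Lemma \ref{tails}, $\E\Xi\le Cnk^{-a-\kappa/2}$. We claim that
\begin{equation}\label{sand}
M(k+2m)-\Xi\le Y_n(k)\le M(k-L)+\Xi .
\end{equation}
Let $v$ be a $k$-vertex with $F_v<y$. By \eqref{up}, some $t\in v$ has $D_t\ge y$. Either this $t$ is counted in $\Xi$, or $D_t\ge k-\rho_t>k-L$. This proves the upper bound.

Conversely, let $t\in v$ satisfy $D_t\ge k+2m$ and $\rho_t<L$. The edge $t$ is not a loop of $v$, since then $D_t\le F_v\le\rho_t$. So $v$ is a $k$-vertex by \eqref{nb}. All other edges $r\in v$ have $D_r<L$, so different $t$ give different vertices. This proves \eqref{sand}.

It follows that
$$
\E|Y_n(k)-M(k)|\le\E\Xi+\E[M(k-L)-M(k+2m)]\le Cnk^{-a-\kappa/2}.
$$
This completes the proof of the lemma. Together with \eqref{EM} it gives Theorem \ref{EY}. \qed

\subsection{Proof of Lemma \ref{mono}}

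The edges counted in $d_2(v)$ are of two kinds. Those of the first kind have tail in $\Nb(v)$ and head outside $v$, and their number is $\mathcal A_v$-measurable. Those of the second kind have tail outside $\Nb[v]$ and head in $\Nb(v)$. Apart from the edges counted in $x(U)$, they are all determined by $\mathcal B$. This proves the first assertion.

Multiplying the transition probabilities shows that the probability of a given map $h$ is
\begin{equation}\label{prod}
\prod_sa^{(|h^{-1}(s)|)}\Big/\prod_tZ_t .
\end{equation}
We now use the P\'olya urn structure of this formula, which also underlies \cite{BBCS}.

Fix an atom of $\mathcal B$ and a point $u\in U$, and write $x_u=x(\{u\})$. Let $O$ be the set of points $s\le\max\{u,t_0\}$ outside $\Nb[v]$. Since $v>t_0$, at most $m^2$ of the first $t_0$ points belong to $\Nb[v]$. Hence $|O|\ge1/a$. Let $J$ be the set of edges $t\ge\max\{u,t_0+1\}$ such that $t\notin v$ and $h(t)\in O\cup\{u\}$. Condition further on $J$ and on the heads of all edges outside $J$.

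Every assignment of heads from $O\cup\{u\}$ to the edges of $J$ is admissible. Every such assignment stays in the chosen atom and gives the same values $x_{u'}$ for $u'\in U\setminus\{u\}$. Let $f_s$ be the number of edges outside $J$ with head $s$. By \eqref{prod}, an assignment that sends $z_s$ edges to each $s$ has probability proportional to $\prod_s(a+f_s)^{(z_s)}$. This is the law of successive draws from a P\'olya urn with initial weights $a+f_s$, and these draws are exchangeable.

The variable $x_u$ is the number of occurrences of $u$ among $i$ specified draws, namely the edges of $J$ with tails outside $\Nb[v]$. Therefore $x_u=j$ has conditional probability
$$
p_j=\binom ij\frac{\mu^{(j)}\nu^{(i-j)}}{(\mu+\nu)^{(i)}},\qquad \mu=a+f_u,\qquad \nu=\sum_{s\in O}(a+f_s)\ge1 .
$$
An edge outside $J$ with head $u$ either starts in $v$ or is one of the first $t_0$ edges. So $\mu\le\alpha':=a+m+t_0$. For $j<i$ we get
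$$
\frac{p_{j+1}}{p_j}=\frac{j+\mu}{j+1}\cdot\frac{i-j}{i-j-1+\nu}\le\frac{j+\alpha'}{j+1}.
$$
Let $p(\cdot)$ be the joint law of $(x_u)_{u\in U}$ on the atom, and let $\mathbf e_u$ be the unit vectors. Averaging over the extra conditioning gives
$$
(j_u+1)\,p(\mathbf j+\mathbf e_u)\le(j_u+\alpha')\,p(\mathbf j).
$$
We sum this over $u\in U$ and over all $\mathbf j$ with coordinate sum $j$. The result is \eqref{ratio} with $\alpha=m^2\alpha'$.

Iterating \eqref{ratio} gives $\Prob(x(U)=j\mid\mathcal B)\le C\,\Prob(x(U)=i\mid\mathcal B)$ whenever $j/2\le i\le j$. Averaging over $i$, we obtain
$$
\Prob(x(U)=j\mid\mathcal B)\le\frac C{j+1}\,\Prob(x(U)\ge j/2\mid\mathcal B).
$$
On each atom of $\mathcal B$, the condition $d_2(v)=k$ prescribes a single value of $x(U)$. This gives \eqref{local}. \qed

\subsection{Proof of Lemma \ref{early}}

We may assume that $k$ is large. Put $y_v=d_2(v)-x(U_v)$. An edge counted in $y_v$ meets a younger neighbor of $v$, or starts at an older neighbor, or is one of the first $t_0$ edges. Hence
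\begin{equation}\label{yv}
y_v\le F_v+m^2+t_0 .
\end{equation}
So it suffices to bound $\sum_{v>t_0}\Prob(d_2(v)=k,\ F_v\ge k/3)$.

We first show that there is $c_3>0$ such that
\begin{equation}\label{anti}
\Prob(d_2(v)=k)\le C\beta_v^{-c_3}\qquad\text{for all }v>t_0\text{ and all }k .
\end{equation}
We may assume that $\beta=\beta_v$ is large. Put $\eta=(1-\chi)/4$ and $T=\lceil mv\beta^{\eta/\chi}\rceil$, so that $T\le N$ and $b_T\asymp\beta^{1-\eta}$. Let $r$ be the first edge after time $mv$ whose head is in $v$. Put $U=\{r\}$, or $U=\emptyset$ if there is no such edge. This set is $\mathcal A_v$-measurable.

If there is no such edge up to time $T$, then $w_T(mv)\le a+1$. By Lemma \ref{mom}(ii), this has probability at most $C\beta^{-\eta a/2}$. Applying the same lemma at the stopping time $r$ gives
$$
\Prob\bigl(r\le T,\ w_N(r)\le\beta^{1-2\eta}\bigr)\le C\beta^{-\eta a/2}.
$$

An edge with head $r$ that is not counted in $x(U)$ starts in $[r]$ or in another younger neighbor of $v$. Hence $w_N(r)-x(U)\le a+m+\sigma$, where $\sigma$ is the number of triples of distinct edges $r',t,t'$ with
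$$
h(r')\in v,\qquad h(t)=r',\qquad h(t')\in v,\qquad [t]=[t'].
$$
By Lemma \ref{mom}(i) and the inequality $2\chi-1\le\chi^2$,
$$
\E\sigma\le C\sum_{r'=v}^N\frac1{r'}\sum_{t=v}^Nv^{-2\chi}t^{2\chi-2}\le C\ln(e\beta)\sum_{t=v}^N\frac{(t/v)^{\chi^2}}t\le C\beta^\chi\ln(e\beta).
$$
So $\Prob(\sigma\ge\beta^{1-2\eta}/3)\le C\beta^{-\eta}$. Outside these three exceptional events we have $x(U)\ge\beta^{1-2\eta}/2$. Now \eqref{local} gives \eqref{anti}.

Choose $\epsilon\in(0,1/2)$ with $\epsilon(1+a)\le c_3/4$. The vertices with $\beta_v<(k/3)^{1-\epsilon}$ contribute at most $C\tau/k$ to our sum, by \eqref{Fsmall}. There are at most $C\tau k^{c_3/4}$ other vertices, and each contributes at most $Ck^{-c_3/2}$ by \eqref{anti}. \qed

\subsection{Proof of Theorem \ref{EX}}

Again we may assume that $k$ is large. With $y_v$ as above, put
$$
g(j)=\sum_{v>t_0}\Prob\bigl(d_2(v)=j,\ y_v\le k/2\bigr).
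$$
By Lemma \ref{early},
\begin{equation}\label{Xg}
0\le\E X_n(k)-g(k)\le t_0+C\tau k^{-\gamma}.
\end{equation}
We apply Lemma \ref{mono} with $U=U_v$. The variable $y_v$ is $\mathcal B$-measurable, and $j-y_v\ge k/4$ when $j\ge3k/4$ and $y_v\le k/2$. So \eqref{ratio} gives
\begin{equation}\label{gmono}
g(j+1)\le(1+C/k)\,g(j)\qquad(j\ge3k/4).
\end{equation}

Put $\varepsilon=k^{-\kappa/2}+1/\tau$, and note that $\varepsilon=O(1)$. By \eqref{yv}, Lemma \ref{tails}(i) and Theorem \ref{EY},
$$
\sum_{i\ge j}g(i)=\E Y_n(j)+O\bigl(1+nk^{-a-1/2}\bigr)=Anj^{-a}+O(\varepsilon k\tau)\qquad(3k/4\le j\le2k).
$$
Let $\lambda=\lceil k\min\{\sqrt\varepsilon,1/8\}\rceil$, so that $\lambda\le k/4$ and $\lambda/k\asymp\sqrt\varepsilon$. The averages of $g$ over the integer intervals $[k-\lambda,k)$ and $[k,k+\lambda)$ are both equal to
$$
aA\tau\bigl(1+O(\lambda/k)+O(\varepsilon k/\lambda)\bigr)=aA\tau\bigl(1+O(\sqrt\varepsilon)\bigr).
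$$
By \eqref{gmono}, $g(k)$ is at most $(1+C/k)^\lambda$ times the first average and at least $(1+C/k)^{-\lambda}$ times the second. Hence $g(k)=aA\tau(1+O(\sqrt\varepsilon))$. Combining this with \eqref{Xg} proves the theorem. \qed

\end{document}
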